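\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RZ}{\mathbb R\mathcal Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title{Small covers, chromatic numbers and nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Small cover, real moment-angle manifold, right-angled Coxeter group, nonpositive curvature, chromatic number, expander graph}

\begin{abstract}
Kuroki, Masuda and Yu asked whether small covers and real moment-angle manifolds over flag polytopes carry nonpositively curved Riemannian metrics. We show that the answer is no in each dimension $n\geq 4$, and that the failure can be exponentially large. There is an aspherical $n$-dimensional small cover whose fundamental group does not virtually embed in that of any closed nonpositively curved Riemannian manifold of dimension less than $2^n-1$. This bound is optimal up to a factor of two. For real moment-angle manifolds the necessary dimension is always finite, but it is unbounded already for $n=4$. We also obtain an unbounded gap for $4$-manifolds whose fundamental groups have finite index in word hyperbolic right-angled Coxeter groups.
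\end{abstract}

\maketitle

\section{Introduction}

Davis and Januszkiewicz~\cite{DJ91} associated two kinds of closed manifolds to a simple convex $n$-polytope $P$ with $m$ facets. The \emph{real moment-angle manifold} $\RZ_P$ is assembled from $2^m$ copies of $P$, which are permuted by the group $(\Z_2)^m$. A \emph{small cover} is the quotient of $\RZ_P$ by a freely acting subgroup of rank $m-n$. The fundamental groups of all these manifolds have finite index in a right-angled Coxeter group $W_P$. The manifolds are aspherical exactly when $P$ is \emph{flag}, that is, when pairwise intersecting facets always have a common point. In that case they have piecewise Euclidean locally CAT(0) metrics~\cite{DJS98}. Kuroki, Masuda and Yu~\cite[Problem-3]{KMY} asked whether they then have \emph{Riemannian} metrics of nonpositive sectional curvature. For $n\leq 3$ this is true (see the introduction of~\cite{DJL}).

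We answer the question in all remaining dimensions, and we measure how far these manifolds can be from Riemannian nonpositive curvature. Let $h(P)$ be the least dimension of a closed nonpositively curved Riemannian manifold whose fundamental group contains a copy of a finite index subgroup of $W_P$. An affirmative answer for $P$ would give $h(P)\leq n$. It turns out that $h(P)$ is not controlled by $n$ at all. What controls it is the \emph{chromatic number} $\chi(P)$, the least number of colors for the facets such that adjacent facets get different colors.

\begin{thm}\label{thm:A}
Let $n\geq 4$.
\begin{itemize}
\item[(i)] Every flag simple polytope $P$ satisfies $h(P)\leq 2\chi(P)$ \textup{(see Theorem~\ref{thm:upper})}.
\item[(ii)] For each $r\geq 2$ there is a flag simple $n$-polytope $P$ with $h(P)\geq r$ and $\chi(P)\leq r+n$ \textup{(see Theorem~\ref{thm:lower})}.
\item[(iii)] Among flag simple $n$-polytopes that admit small covers, the largest value of $h(P)$ lies between $2^n-1$ and $2(2^n-1)$ \textup{(see Corollary~\ref{cor:small})}.
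\end{itemize}
In particular, there is an aspherical $n$-dimensional small cover none of whose finite covers is homotopy equivalent to a closed nonpositively curved Riemannian manifold.
\end{thm}

The examples in Theorem~\ref{thm:A} contain many flat tori. In dimension three, excluding flat tori leads to a hyperbolic structure, by the theorem of Pogorelov and Andreev (see~\cite[Section 5]{KMY}). Our second result shows that in dimension four it does not even lead to variable nonpositive curvature.

\begin{thm}\label{thm:B}
For each $N\geq 4$ there is a flag simple $4$-polytope $P$ with $W_P$ word hyperbolic, and a quotient $M$ of $\RZ_P$ by a freely acting subgroup of $(\Z_2)^m$, with the following property. The closed manifold $M$ is locally $\mathrm{CAT}(-1)$, but $\pi_1(M)$ is not the fundamental group of any complete nonpositively curved Riemannian manifold of dimension at most $N$. In particular, $\RZ_P$ has no $(\Z_2)^m$-invariant Riemannian metric of nonpositive curvature \textup{(see Theorem~\ref{thm:hyperbolic})}.
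\end{thm}

The closest earlier work is that of Davis, Januszkiewicz and Lafont~\cite{DJL} and of Sathaye~\cite{Sat}. They use knotted or linked flats to obstruct Riemannian metrics on $4$-manifolds defined by certain triangulations of $S^3$. Our obstruction is of another kind, and we compare them in Remark~\ref{rem:earlier}. The idea is that at a suitably balanced point of a Riemannian manifold, the facets along a sparse expander graph behave as if all facets of different colors were adjacent. Each color then needs its own direction in the tangent space.

Section 2 fixes notation and produces the graphs. Section 3 proves two nonexistence results for actions of the corresponding Coxeter groups. Section 4 places the graphs in the boundaries of convex polytopes. Section 5 constructs the metrics that give the upper bound, completes the proofs, and records two problems that remain open.

\section{Right-angled Coxeter group and expander graph}

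For a finite simple graph $G$, let $W(G)$ be the group with a generator $s_i$ for each vertex $i$, subject to $s_i^2=1$ for all $i$ and $s_is_j=s_js_i$ for all edges $ij$. If $G$ is an induced subgraph of $G'$, then $W(G)$ is a retract of $W(G')$: one kills the other generators. In particular it is a subgroup.

Let $P$ be a simple $n$-polytope with $m$ facets, and let $G_P$ be the graph of the dual simplicial polytope. Thus $W_P=W(G_P)$, and $\chi(P)$ is the chromatic number of $G_P$. Suppose that $\Lambda$ assigns to the facets a spanning family of vectors in a $\Z_2$-vector space $A$, and that the $n$ facets at each vertex receive independent vectors. Then the kernel of the induced map $(\Z_2)^m\to A$ acts freely on $\RZ_P$. The quotient $M(P,\Lambda)$ is a closed smooth manifold with
\begin{equation}\label{equ:pi1}
\pi_1(M(P,\Lambda))\cong\ker(W_P\to A),
\end{equation}
see~\cite{DJ91} and~\cite[Sections 2 and 3]{KMY}. For $\dim A=m$ this is $\RZ_P$, with fundamental group $[W_P,W_P]$. For $\dim A=n$ it is a small cover, and $\Lambda$ is called a \emph{characteristic function}.

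\begin{thm}[Lubotzky--Phillips--Sarnak~\cite{LPS}]\label{thm:LPS}
For each $\eta>0$ there are an integer $d$ and arbitrarily large $d$-regular graphs of girth at least $5$ whose adjacency operator has norm at most $\eta d$ on the functions of sum zero.
\end{thm}

It is a familiar idea that graphs of large girth can imitate a complete graph in coloring problems (see~\cite{NR}). We need the following version for vectors.

\begin{lem}\label{lem:graph}
Let $r\geq 2$ and $0<\varepsilon<1$. There is a graph $G(r,\varepsilon)$ of girth at least $5$, with $\nu\geq 4r^2$ vertices and a proper coloring $V_1\sqcup\dots\sqcup V_r$ with $|V_a|\geq\lfloor\nu/r\rfloor$, which has the following property. Suppose that the vertices are assigned vectors $u_i$ in a Euclidean space such that
\begin{equation}\label{equ:balanced}
|u_i|\leq 1,\qquad \Big|\sum_i u_i\Big|\leq r+1,\qquad \ip{u_i}{u_j}\geq 0\ \text{ for every edge } ij.
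\end{equation}
If $a\neq b$ and the sets $S\subset V_a$, $S'\subset V_b$ have at least $\varepsilon\nu$ elements each, then some edge $ij$ with $i\in S$ and $j\in S'$ satisfies $\ip{u_i}{u_j}\leq\varepsilon$.
\end{lem}

\begin{proof}
Put $\eta=\varepsilon^3/4$. Take a graph $H$ from Theorem~\ref{thm:LPS} whose number $\nu$ of vertices satisfies $\nu\geq 4r^2$ and $\eta\nu^2\geq (r+1)^2$. Split its vertices into $r$ parts of size at least $\lfloor\nu/r\rfloor$, and delete the edges inside the parts. Call the result $G=G(r,\varepsilon)$.

For vector valued functions $y,y'$ on the vertices, the eigenvalue bound gives
\begin{equation}\label{equ:mixing}
\Big|\sum_{i\sim j}\ip{y_i}{y'_j}-\frac d\nu\Big\langle\sum_i y_i,\sum_j y'_j\Big\rangle\Big|\leq\eta d\,\|y\|_2\,\|y'\|_2,
\end{equation}
where the first sum is over ordered adjacent pairs in $H$. Taking $y=y'=u$, we see that the sum of $\ip{u_i}{u_j}$ over all these pairs is at most $2\eta d\nu$. Taking $y=y'=u\cdot 1_{V_a}$, we see that the sum over the pairs inside $V_a$ is at least $-\eta d|V_a|$. So the sum over the ordered adjacent pairs of $G$ is at most $3\eta d\nu$, and all its terms are nonnegative.

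Now apply~\eqref{equ:mixing} to $1_S$ and $1_{S'}$. The number of edges from $S$ to $S'$ is at least $(\varepsilon^2-\eta)d\nu\geq\frac34\varepsilon^2d\nu$. One of them therefore has $\ip{u_i}{u_j}\leq 4\eta/\varepsilon^2=\varepsilon$.
\end{proof}

\section{Isometric actions on Hadamard manifolds}

A \emph{Hadamard manifold} is a complete, simply connected Riemannian manifold of nonpositive sectional curvature. No lower curvature bound is assumed.

Wang~\cite{Wang}, Gromov~\cite{Gro03}, and Izeki and Nayatani~\cite{IN} proved fixed point theorems by applying a spectral gap in the tangent space at a balanced point. We borrow that strategy. Their groups have a fixed point on every Hadamard manifold, whatever its dimension. Our groups do act properly on some Hadamard manifold (Theorem~\ref{thm:upper}), so the dimension has to enter the argument.

Balanced points are supplied by the simplest case of Ekeland's principle.

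\begin{lem}\label{lem:ekeland}
Let $\Phi\geq 0$ be a continuous function on a complete Riemannian manifold. Then there is a point $z$ with $\Phi(y)\geq\Phi(z)-d(y,z)$ for all $y$.
\end{lem}

\begin{proof}
Fix a point $z_0$, and let $z$ minimize the proper function $\Phi+d(\cdot,z_0)$.
\end{proof}

\subsection{All subgroups of finite index}

For a graph $G$, let $\widehat G$ be obtained by replacing each vertex with three pairwise nonadjacent vertices and each edge with the complete bipartite graph $K_{3,3}$. If $G$ is triangle-free and $r$-colorable, then so is $\widehat G$.

\begin{prop}\label{prop:flats}
Let $r\geq 2$, and let $G=G(r,\varepsilon)$ with $\varepsilon$ sufficiently small in terms of $r$. If a finite index subgroup $\Gamma$ of $W(\widehat G)$ embeds in the fundamental group of a closed nonpositively curved Riemannian manifold $Y$, then $\dim Y\geq r$.
\end{prop}

\begin{proof}
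Cover the unit sphere of $\R^r$ by $C$ sets of diameter at most $1/(4r)$, and take $\varepsilon\leq 1/(8rC)$. Suppose that $\dim Y<r$, and let $X$ be the universal cover of $Y$.

Each vertex $i$ of $G$ gives a subgroup $\Z_2*\Z_2*\Z_2$ of $W(\widehat G)$. Its intersection $\Gamma_i$ with $\Gamma$ has finite index in it, and so is nonabelian. If $ij$ is an edge, then $\Gamma_i$ and $\Gamma_j$ commute. Choose $1\neq g_i\in[\Gamma_i,\Gamma_i]$. As $Y$ is closed, $g_i$ translates a unit speed geodesic $c_i\colon\R\to X$. Consider the Busemann functions
\[
b_i^\pm(x)=\lim_{t\to\infty}\big(d(x,c_i(\pm t))-t\big).
\]
They are convex and of class $C^1$, and $-\nabla b_i^\pm(x)$ is the unit initial vector of the ray from $x$ to $c_i(\pm\infty)$ (see~\cite{BGS}). The triangle inequality gives $b_i^++b_i^-\geq 0$.

\medskip
\textbf{Claim:} If $ij$ is an edge, then $\ip{\nabla b_i^\pm}{\nabla b_j^\pm}\geq 0$ everywhere on $X$, for all four choices of signs.
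\medskip

An element $\gamma\in\Gamma_j$ commutes with $g_i$. So it carries $c_i$ to a parallel axis with the same orientation, and fixes both points $c_i(\pm\infty)$. Hence $b_i^\pm\circ\gamma-b_i^\pm$ is a constant, and these constants define a homomorphism $\Gamma_j\to\R$. Since $g_j\in[\Gamma_j,\Gamma_j]$, the function $b_i^\pm$ is $g_j$-invariant. It is therefore bounded on $c_j$, and on every ray asymptotic to an end of $c_j$. A bounded convex function on a ray is nonincreasing. Differentiating at the initial point proves the claim.

Apply Lemma~\ref{lem:ekeland} to $\Phi=\frac12\sum_i(b_i^++b_i^-)$. We get a point $x$ with $|\nabla\Phi(x)|\leq 1$. The vectors
\[
u_i=\tfrac12\big(\nabla b_i^+(x)+\nabla b_i^-(x)\big)
\]
then satisfy~\eqref{equ:balanced}. Write $e_i=\nabla b_i^+(x)$. By the claim, $0\leq\ip{e_i}{e_j}\leq 4\ip{u_i}{u_j}$ for every edge $ij$.

Each $V_a$ has a subset $S_a$ of size at least $\nu/(2rC)\geq\varepsilon\nu$ on which the unit vectors $e_i$ differ by at most $1/(4r)$. Let $y_a$ be one of these vectors. For $a\neq b$, Lemma~\ref{lem:graph} gives an edge $ij$ between $S_a$ and $S_b$ with $0\leq\ip{e_i}{e_j}\leq 4\varepsilon$. Hence
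\[
|\ip{y_a}{y_b}|\leq 4\varepsilon+\frac{2}{4r}\leq\frac1r.
\]
So the Gram matrix of $y_1,\dots,y_r$ is strictly diagonally dominant, and these $r$ vectors of $T_xX$ are independent. This contradicts $\dim Y<r$.
\end{proof}

\subsection{Groups without flats}

We now work with $G(r,\varepsilon)$ itself. It has no $4$-cycles, so its Coxeter group contains no $\Z^2$. The flats will be replaced by single geodesic quadrilaterals.

\begin{lem}\label{lem:quad}
Let $x_0,x_1,x_2,x_3$ be points of a Hadamard manifold, with indices modulo $4$. Put
\[
c_l=\ip{\exp_{x_l}^{-1}x_{l-1}}{\exp_{x_l}^{-1}x_{l+1}},\qquad D=c_0+c_1+c_2+c_3,
\]
and let $p=d(x_0,x_1)$, $p'=d(x_2,x_3)$, $q=d(x_0,x_3)$, $q'=d(x_1,x_2)$. Then
\[
D\geq (p-p')^2,\qquad D\geq (q-q')^2,\qquad |c_0+c_1|\leq D+\max(p,p')\sqrt D.
\]
\end{lem}

\begin{proof}
We have Reshetnyak's inequality
\[
d(x_0,x_2)^2+d(x_1,x_3)^2\leq q^2+q'^2+2pp'.
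\]
Indeed, in the plane it is the Cauchy--Schwarz inequality for $x_1-x_0$ and $x_2-x_3$. In general there is a planar quadrilateral with the same sides and with diagonals at least as long~\cite[II.1.11]{BH}. The law of cosines in nonpositive curvature gives
\[
2c_0\geq p^2+q^2-d(x_1,x_3)^2,\qquad 2c_1\geq p^2+q'^2-d(x_0,x_2)^2.
\]
Therefore $c_0+c_1\geq p(p-p')$, and likewise $c_2+c_3\geq p'(p'-p)$. Adding these gives $D\geq(p-p')^2$, and the second inequality follows by symmetry. Finally,
\[
p(p-p')\leq c_0+c_1\leq D+p'(p-p'),
\]
which gives the third.
\end{proof}

\begin{lem}\label{lem:signs}
For each $N$ there are an integer $k\geq 2$ and a number $\theta\in(0,1)$ with the following property. Let $A=(\Z_2)^k$ and $r=2^k-1$, and let $a_1,\dots,a_r$ be any ordering of $A\setminus\{0\}$. Then there are no unit vectors $y^1,\dots,y^r$ in $(\R^N)^A$, written $y^t=(y^t_v)_{v\in A}$, such that for all $t<t'$ and all $v\in A$,
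\begin{equation}\label{equ:signs}
\Big|\,|y^{t'}_v|-|y^{t'}_{v+a_t}|\,\Big|\leq 4\theta,\qquad
\Big|\ip{y^t_v}{y^{t'}_v}+\ip{y^t_{v+a_t}}{y^{t'}_{v+a_t}}\Big|\leq 4\theta.
\end{equation}
\end{lem}

\begin{proof}
By compactness, it suffices to show that for large $k$ there is no solution with $\theta=0$. Suppose there is one. The first $2^{k-1}$ elements $a_t$ span $A$. So for $t>2^{k-1}$ the length $|y^t_v|$ is independent of $v$, and in particular nonzero. For $2^{k-1}<t<t'$, let $\angle_v(t,t')$ be the angle between $y^t_v$ and $y^{t'}_v$. The second relation becomes
\begin{equation}\label{equ:flip}
\angle_{v+a_t}(t,t')=\pi-\angle_v(t,t').
\end{equation}

Cover the unit sphere of $\R^N$ by $C_N$ sets of angular diameter at most $\pi/10$. There is a set $T$ of at least $(2^{k-1}-1)/C_N$ indices $t>2^{k-1}$ whose mutual angles $\angle_0$ are at most $\pi/10$. Let $t_5=\max T$. For large $k$ we have $\binom{|T|-1}{2}>2^k$, so two different pairs of indices in $T\setminus\{t_5\}$ give the same sum in $A$. These pairs must be disjoint. Thus $T$ contains $t_1<t_2<t_3<t_4<t_5$ with
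\[
a_{t_1}+a_{t_2}+a_{t_3}=a_{t_4}.
\]

Suppose that $t<t'<t''$ lie in $T$, and that $\angle_v(t,t')$ and $\angle_v(t,t'')$ are at most $\alpha$. By~\eqref{equ:flip}, both $y^{t'}_{v+a_t}$ and $y^{t''}_{v+a_t}$ make an angle at most $\alpha$ with $-y^t_{v+a_t}$. Hence $\angle_{v+a_t}(t',t'')\leq 2\alpha$.

Start at $v=0$, and use this with $t=t_1,t_2,t_3$ in turn. We arrive at $v=a_{t_4}$ with $\angle_v(t_4,t_5)\leq 8\pi/10$. But~\eqref{equ:flip} with $t=t_4$ shows that this angle equals $\pi-\angle_0(t_4,t_5)\geq 9\pi/10$.
\end{proof}

\begin{prop}\label{prop:noflats}
Given $N$, let $A$ and $r$ be as in Lemma~\ref{lem:signs}. Let $G=G(r,\varepsilon)$ with $\varepsilon$ sufficiently small in terms of $N$, and index its color classes $V_a$ by the nonzero elements of $A$. Define $\lambda\colon W(G)\to A$ by $\lambda(s_i)=a$ for $i\in V_a$. Then $\Gamma=\ker\lambda$ has no free isometric action on a Hadamard manifold of dimension at most $N$.
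\end{prop}

\begin{proof}
Take $\theta$ from Lemma~\ref{lem:signs}. Cover the unit sphere of $(\R^N)^A$ by $C$ sets of diameter at most $\theta$, and take
\[
\varepsilon\leq\min\{\theta^2,\ 1/(2r^2C)\}.
\]
Suppose that $\Gamma$ acts freely on a Hadamard manifold $X$ with $\dim X\leq N$. After multiplying by a Euclidean space, we may assume that $\dim X=N$.

We pass to the induced action of $W=W(G)$. Let $Z$ be the set of maps $f\colon W\to X$ with $f(\gamma w)=\gamma f(w)$ for all $\gamma\in\Gamma$. For each $v\in A$ choose $w_v\in\lambda^{-1}(v)$. Evaluation at the elements $w_v$ identifies $Z$ with the Hadamard manifold $X^A$, and the resulting metric on $Z$ does not depend on these choices. The group $W$ acts isometrically on $Z$ by $(wf)(w')=f(w'w)$. Put
\[
L_i(f)=d_Z(f,s_if).
\]
Let $f$ be the point given by Lemma~\ref{lem:ekeland} for $\Phi=\frac12\sum_iL_i$, and write $L_i=L_i(f)$. The vector $U^i=\exp_f^{-1}(s_if)$ has length $L_i$ and components
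\[
U^i_v=\exp^{-1}_{f(w_v)}f(w_vs_i)\in T_{f(w_v)}X\cong\R^N.
\]
Put $u^i=U^i/L_i$ if $L_i>0$, and $u^i=0$ otherwise.

\medskip
\textbf{Claim-1:} Each color class contains at most one $i$ with $L_i=0$, and $|\sum_iu^i|\leq r+1$.
\medskip

If $i\neq i'$ have the same color and $L_i=L_{i'}=0$, then $f(s_is_{i'})=f(1)$. So the nontrivial element $s_is_{i'}$ of $\Gamma$ fixes $f(1)$, which is impossible. Thus at most $r$ summands $\frac12L_i$ of $\Phi$ vanish at $f$, and each of them is $1$-Lipschitz. Every other summand is smooth near $f$. Its gradient there is $-u^i$, by the first variation formula and $s_i^2=1$. The bound now follows from the choice of $f$.

\medskip
\textbf{Claim-2:} Let $ij$ be an edge with $i\in V_a$. Then $\ip{u^i}{u^j}\geq 0$. If moreover $0<L_i\leq L_j$ and $\ip{u^i}{u^j}\leq\varepsilon$, then for all $v\in A$,
\begin{equation}\label{equ:almost}
\Big|\,|u^j_v|-|u^j_{v+a}|\,\Big|\leq\theta,\qquad
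\Big|\ip{u^i_v}{u^j_v}+\ip{u^i_{v+a}}{u^j_{v+a}}\Big|\leq 2\theta.
\end{equation}

Let $j\in V_b$, so $b\neq a$. Apply Lemma~\ref{lem:quad} to
\[
x_0=f(w_v),\quad x_1=f(w_vs_i),\quad x_2=f(w_vs_is_j),\quad x_3=f(w_vs_j).
\]
Since $s_is_j=s_js_i$ and $f$ is $\Gamma$-equivariant, the numbers $c_0,c_1,c_2,c_3$ are the values of $\ip{U^i_{v'}}{U^j_{v'}}$ at $v'=v,\ v+a,\ v+a+b,\ v+b$. Also $p,p'\leq L_i$, while $q=|U^j_v|$ and $q'=|U^j_{v+a}|$.

Thus $\ip{U^i}{U^j}$ is a sum of nonnegative numbers $D$, one for each coset of the span of $a$ and $b$. This proves the first assertion. Under the additional hypotheses, each $D$ is at most $\varepsilon L_iL_j$, so $\sqrt D\leq\theta L_j$. Lemma~\ref{lem:quad} gives $|q-q'|\leq\theta L_j$ and $|c_0+c_1|\leq(\varepsilon+\theta)L_iL_j$. This proves~\eqref{equ:almost}.

\medskip
By the two claims, the vectors $u^i$ satisfy~\eqref{equ:balanced}. The lengths $L_i$ may have very different sizes, so we next sort them. Discard the vertices with $L_i=0$. List what remains of each $V_a$ in nondecreasing order of $L_i$, and cut the list into $r$ consecutive blocks of size at least $\nu/(2r^2)$. This is possible because $\nu\geq 4r^2$.

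For $t=1,\dots,r$ in turn, let $a_t$ be a color not yet chosen for which the maximum of $L_i$ on the $t$-th block is smallest. Call that block $B_t$. If $t<t'$, this maximum is at most the maximum on the $t$-th block of $V_{a_{t'}}$, and that block precedes $B_{t'}$. Hence
\[
0<L_i\leq L_j\qquad\text{whenever } i\in B_t,\ j\in B_{t'},\ t<t'.
\]

Choose $S_t\subset B_t$ of size at least $\varepsilon\nu$ on which the unit vectors $u^i$ differ by at most $\theta$, and let $y^t$ be one of these vectors. For $t<t'$, Lemma~\ref{lem:graph} gives an edge $ij$ from $S_t$ to $S_{t'}$ with $\ip{u^i}{u^j}\leq\varepsilon$. It satisfies~\eqref{equ:almost} with $a=a_t$. Replacing $u^i,u^j$ by $y^t,y^{t'}$ changes each left-hand side by at most $2\theta$. So $y^1,\dots,y^r$ satisfy~\eqref{equ:signs}, contrary to Lemma~\ref{lem:signs}.
\end{proof}

\section{Flag simple polytopes with prescribed subgraphs}

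In this section we work with the dual simplicial polytopes. A simplicial sphere is \emph{polytopal} if it is isomorphic to the boundary complex of a convex polytope. Stellar subdivisions preserve this property.

Let $G$ be a triangle-free graph which is a subcomplex of a polytopal sphere $K$. Subdivide stellarly all simplices $\tau\notin G$, in order of decreasing dimension, and call the new vertices $b_\tau$. (For a vertex $\tau$ this is only a renaming.) The result is a polytopal sphere $\sd(K,G)$. Its simplices are
\[
\sigma\cup\{b_{\tau_1},\dots,b_{\tau_l}\},\qquad \sigma\subset\tau_1\subsetneq\dots\subsetneq\tau_l,
\]
where $\sigma$ is a possibly empty simplex of $G$ and the $\tau_j$ are not in $G$. This description shows that $G$ is a full subcomplex of $\sd(K,G)$. Since $G$ is triangle-free, it also shows that $\sd(K,G)$ is flag.

\begin{prop}\label{prop:flag}
Let $n\geq 4$, and let $G$ be a triangle-free $r$-colorable graph. Then there is a flag simple $n$-polytope $P$ such that $G$ is an induced subgraph of $G_P$ and $\chi(P)\leq r+n$. If $r\leq 2^n-1$, then $P$ can be chosen to admit a small cover.
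\end{prop}

\begin{proof}
The graph of a cyclic $n$-polytope is complete when $n\geq 4$. So $G$ is a subcomplex of a polytopal $(n-1)$-sphere $K$. For any such $K$, the polytope dual to $\sd(K,G)$ satisfies the first assertion: use $r$ colors on $G$, and color $b_\tau$ by $\dim\tau$.

Now let $r\leq 2^n-1$. Color $G$ properly by nonzero elements of $(\Z_2)^n$. Assign vectors $z_i\in\Z^n$ to the vertices of $K$ so that any $n$ of them are independent over $\R$, and so that on $G$ they reduce modulo $2$ to the coloring. This is possible since no coset of $2\Z^n$ is covered by finitely many hyperplanes.

We use a mod $2$ version of the usual resolution of toric singularities. Suppose that some maximal simplex has even determinant. Then it has a nonempty face $\tau$ with $\sum_{i\in\tau}z_i\in 2\Z^n$, and $\tau\notin G$ by the choice of the coloring. Subdivide $\tau$ stellarly, and give the new vertex the vector $\frac12\sum_{i\in\tau}z_i$. Each maximal simplex containing $\tau$ is replaced by at most $n$ simplices, each with half its determinant up to sign. So the sum of $(n+1)^e$ over all maximal simplices decreases, where $e$ is the $2$-adic valuation of the determinant.

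After finitely many steps we have a polytopal sphere $K'\supset G$ in which all determinants are odd. On $\sd(K',G)$, give $b_\tau$ the vector $\sum_{i\in\tau}z_i$. The determinants stay odd, so reduction modulo $2$ is a characteristic function.
\end{proof}

A \emph{square} in a simplicial complex is an induced $4$-cycle in its graph. To remove squares we use the subdivision of Przytycki and \'Swi\k{a}tkowski~\cite{PS}, which extends one of Dranishnikov. We give a description of it which shows that it preserves polytopality. For a vertex $x$ of a subdivision, let $\supp x$ be the smallest original simplex containing $x$, regarded as a set of vertices.

\begin{lem}\label{lem:600}
The tetrahedron $\Delta$ has a linear subdivision $\Delta^*$ and a convex function $\psi$, both invariant under all permutations of the vertices of $\Delta$, with the following properties.
\begin{itemize}
\item[(i)] The maximal domains on which $\psi$ is affine are the tetrahedra of $\Delta^*$.
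\item[(ii)] $\Delta^*$ is flag and has no squares.
\item[(iii)] The supports of two adjacent vertices are nested.
\item[(iv)] If $x$ is adjacent to two distinct nonadjacent vertices $y,z$, then $\supp x\subset\supp y\cup\supp z$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Omega$ be the boundary of the regular $600$-cell inscribed in the unit sphere of $\R^4$. It is flag and has no squares~\cite{PS}. Two distinct vertices have inner product at most $\kappa=\cos(\pi/5)$, with equality exactly when they are adjacent.

Fix a tetrahedron $p_1p_2p_3p_4$ of $\Omega$, and put $\ell_i(x)=\kappa-\ip{x}{p_i}$. These four functions are affine coordinates centered at
\[
o=\frac{\kappa}{1+3\kappa}\,(p_1+p_2+p_3+p_4).
\]
The point $o$ is interior to the $600$-cell, because $4\kappa<1+3\kappa$.

Let $B$ be the full subcomplex of $\Omega$ on the other $116$ vertices. All $\ell_i$ are nonnegative on $B$. If a simplex contains $p_i$, then $\ell_i$ is negative at $p_i$ and zero at its other vertices, and hence negative on its relative interior. Therefore $B$ is exactly the intersection of $\Omega$ with the orthant $\{\ell_1,\dots,\ell_4\geq 0\}$.

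Radial projection from $o$ thus carries $B$ to a linear subdivision $\Delta^*$ of the simplex $\Delta=\{\ell_i\geq 0,\ \sum\ell_i=1\}$. Let $\psi$ be the restriction to $\Delta$ of the gauge function of the $600$-cell with respect to $o$. Then (i) and (ii) hold. The invariance holds because every permutation of the $p_i$ extends to a symmetry of $\Omega$.

The support of a vertex $x$ of $B$ corresponds to the set of $i$ such that $x$ is not adjacent to $p_i$. If adjacent vertices $y,z$ had incomparable supports, there would be a square $y,p_i,p_j,z$ in $\Omega$. If (iv) failed, there would be a square $x,y,p_i,z$.
\end{proof}

Applying this subdivision away from a graph is an idea from~\cite[Section 3]{DJL}, where the graph is a disjoint union of $4$-cycles.

\begin{prop}\label{prop:nosquare}
Every graph $G$ of girth at least $5$ is a full subcomplex of a polytopal flag $3$-sphere without squares.
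\end{prop}

\begin{proof}
Place $G$ in the boundary of a cyclic $4$-polytope, and apply $\sd(\,\cdot\,,G)$ twice. Call the resulting flag sphere $K$. Since $G$ was already full after the first subdivision, we have:
\begin{itemize}
\item[$(*)$] for each vertex of $K$ outside $G$, its neighbors in $G$ are pairwise adjacent.
\end{itemize}
Let $L$ be the full subcomplex of $K$ on the vertices outside $G$. Every simplex of $K$ is a join $\sigma*\rho$ with $\sigma\in G$ and $\rho\in L$, where either factor may be empty. Identify $\rho$ with a face of $\Delta$, and let $\rho^*$ be the induced subdivision. Replace $\sigma*\rho$ by $\sigma*\rho^*$. By the invariance in Lemma~\ref{lem:600}, these subdivisions fit together to form a subdivision $K^*$ of $K$. It contains $G$ as a full subcomplex.

\medskip
\textbf{Claim-1:} $K^*$ is polytopal and flag.
\medskip

Realize $K$ by a convex polytope with the origin in its interior and with gauge function $\phi$. On the cone over $\rho$, extend $\psi$ homogeneously. On the cone over $\sigma*\rho$, let it be independent of the coordinates belonging to $\sigma$. This defines a continuous function $\Psi$ on $\R^4$ which is linear on the cones of $K^*$.

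Consider $\phi+\delta\Psi$ for small $\delta>0$. It is positive away from the origin. It is strictly convex across the walls inside a maximal cone of $K$, by Lemma~\ref{lem:600}(i). It is strictly convex across the remaining walls, because $\phi$ is. Its unit ball is therefore a convex polytope realizing $K^*$.

If some vertices of $K^*$ are pairwise adjacent, then any two of their supports lie in a simplex of $K$. As $K$ is flag, all the supports lie in one simplex $\sigma*\rho$. The edges between these vertices lie in $\sigma*\rho^*$, which is flag. So the vertices span a simplex.

\medskip
\textbf{Claim-2:} $K^*$ has no squares.
\medskip

A vertex $x\notin G$ is adjacent to $g\in G$ if and only if $\supp x\cup\{g\}$ is a simplex of $K$. Suppose there is a square. We distinguish four cases.

(a) Two opposite vertices lie in $G$. By $(*)$ the other two also lie in $G$, which contradicts the girth assumption.

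(b) The square is $g,g',x',x$ with $g,g'\in G$ and $x,x'\notin G$. By Lemma~\ref{lem:600}(iii) we may assume that $\supp x\subset\supp x'$. Then $x$ is adjacent to $g'$, a contradiction.

(c) The square is $g,y,x,z$ with only $g$ in $G$. Since $x$ is not adjacent to $g$, its support is contained in neither $\supp y$ nor $\supp z$. By (iii) it contains both, and by (iv) it equals their union. So all vertices of $\supp x$ are adjacent to $g$ in $K$. As $K$ is flag, $x$ is adjacent to $g$, a contradiction.

(d) The square is $x,y,x',z$ with no vertex in $G$. Choose the labels so that $\supp x$ has the largest cardinality. By (iii) it contains $\supp y$ and $\supp z$. Again by (iii), $\supp x'$ either is contained in one of these two sets or contains both. In the latter case it equals their union, by (iv). So the whole square lies in $(\supp x)^*$, which contradicts (ii).
\end{proof}

\section{Nonpositive curvature on small covers and real moment-angle manifolds}

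\subsection{Upper bound}

\begin{defi}[Collared Metric]
Regard a simple polytope $Q$ as a smooth manifold with corners. A Riemannian metric on $Q$ is \emph{collared} if near each facet $F$ there is a parallel unit vector field which is normal to $F$ and tangent to all other facets.
\end{defi}

Near a face $R$ of codimension $l$, the fields of the $l$ facets containing $R$ are orthonormal and commute. Their flows identify a neighborhood of $R$ isometrically with $R\times[0,\delta)^l$. Hence the copies of a collared metric glue to a smooth invariant Riemannian metric on $\RZ_Q$.

The next construction is in the spirit of Gromov's graph manifolds~\cite{Gro78}.

\begin{lem}\label{lem:truncate}
Suppose that $Q$ has a collared metric of nonpositive curvature. Then so does the polytope obtained from $Q$ by truncating a face $R$ of codimension two.
\end{lem}

\begin{proof}
A neighborhood of $R$ is a Riemannian product $R\times[0,\delta)^2$, and $R$ is nonpositively curved. We modify the second factor.

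Remove the square $[0,c)^2$ from $[0,\delta)^2$, where $c<\delta/2$. Along the new boundary arc, which has length $2c$, attach a flat rectangle by a side of length $2c$. The resulting surface has three geodesic sides and two right-angled corners. It is flat except at the interior point $(c,c)$, which has cone angle $3\pi/2+\pi=5\pi/2$.

Replace a small disc around this point by a disc with metric $dt^2+\mu(t)^2d\vartheta^2$, where $\vartheta\in\R/2\pi\Z$. Here $\mu$ is smooth and convex, equals $t$ near $0$, and has slope $5/4$ near the outer boundary. We obtain a smooth nonpositively curved surface $S$ with a collared metric. It agrees with $[0,\delta)^2$ outside a compact set, and as a manifold with corners it is $[0,\delta)^2$ with the corner cut off.

Now replace $R\times[0,\delta)^2$ by $R\times S$. By uniqueness of collars, the resulting manifold with corners is the truncated polytope. Its metric is nonpositively curved. The parallel fields for the new facet and for the two facets that contained $R$ come from the factor $S$. Those for the other facets meeting $R$ come from the factor $R$. So the metric is collared.
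\end{proof}

\begin{exam}
The flat metric on a cube is collared. So $\RZ_Q$ and all small covers over $Q$ are nonpositively curved Riemannian manifolds whenever $Q$ is obtained from a cube by successively truncating faces of codimension two. This class contains all products of polygons with at least four sides. By Buchstaber and Volodin~\cite{BV}, it also contains the permutohedra and the associahedra.
\end{exam}

\begin{thm}\label{thm:upper}
Let $P$ be a flag simple polytope. There is a simple polytope $Q$ of dimension $2\chi(P)$ such that $\RZ_Q$ has a nonpositively curved Riemannian metric and $\pi_1(\RZ_P)$ is a retract of $\pi_1(\RZ_Q)$. In particular, $h(P)\leq 2\chi(P)$.
\end{thm}

\begin{proof}
Color $G_P$ with $\chi(P)$ colors. For each color, take a polygon with at least four sides, and label some pairwise disjoint sides bijectively by the vertices of that color. The product of these polygons has a facet $F_i$ for each vertex $i$ of $G_P$. Two such facets meet if and only if their colors differ.

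For each nonadjacent pair $i,j$ of different colors in turn, truncate the face $F_i\cap F_j$. This separates $F_i$ from $F_j$ and changes no other adjacency among the existing facets. Let $Q$ be the final polytope. By Lemma~\ref{lem:truncate} it has a collared metric of nonpositive curvature. Since $G_P$ is an induced subgraph of $G_Q$, the group $W_P$ is a retract of $W_Q$. The retraction restricts to the commutator subgroups.
\end{proof}

\subsection{Lower bound}

\begin{thm}\label{thm:lower}
For all $n\geq 4$ and $r\geq 2$ there is a flag simple $n$-polytope $P$ with $h(P)\geq r$ and $\chi(P)\leq r+n$. If $r\leq 2^n-1$, it can be chosen to admit a small cover.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:flag} to the graph $\widehat G$ of Proposition~\ref{prop:flats}. Then $W(\widehat G)\subset W_P$, and every finite index subgroup of $W_P$ contains a finite index subgroup of $W(\widehat G)$. So $h(P)\geq r$.
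\end{proof}

\begin{cor}\label{cor:small}
If a flag simple $n$-polytope $P$ admits a small cover, then $h(P)\leq 2(2^n-1)$. For each $n\geq 4$ there is such a polytope with $h(P)\geq 2^n-1$. For this $P$, no finite cover of $\RZ_P$ or of a small cover over $P$ is homotopy equivalent to a closed nonpositively curved Riemannian manifold.
\end{cor}

\begin{proof}
A characteristic function is a proper coloring by at most $2^n-1$ colors. So the two bounds follow from Theorems~\ref{thm:upper} and~\ref{thm:lower}. The last assertion follows from~\eqref{equ:pi1} and $2^n-1>n$.
\end{proof}

\begin{rem}\label{rem:earlier}
Locally CAT(0) manifolds without nonpositively curved Riemannian metrics were constructed in dimensions at least five by Davis and Januszkiewicz~\cite{DJhyp}, using the topology of the universal cover. Examples in dimension four are due to Davis, Januszkiewicz and Lafont~\cite{DJL}, Stadler~\cite{Sta} and Sathaye~\cite{Sat}.

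The example in~\cite{DJL} comes from a triangulated $3$-sphere with a knotted $4$-cycle. Such a sphere is never polytopal, since a Schlegel diagram would contain a knotted quadrilateral in $\R^3$. All three four-dimensional obstructions concern the position of flats inside a $4$-manifold, and they give no information about targets of higher dimension. Proposition~\ref{prop:flats} is a property of a subgroup, and it does not depend on how the graph lies in the sphere.
\end{rem}

\subsection{Word hyperbolic fundamental groups}

\begin{thm}[Gromov, Moussong; see {\cite[Chapter 12]{Dav}}]\label{thm:moussong}
Let $K$ be a finite flag complex without squares. Then the right-angled Coxeter group of its graph is word hyperbolic, and its Davis complex has an invariant piecewise hyperbolic $\mathrm{CAT}(-1)$ metric.
\end{thm}

When $K$ is dual to $P$, the Davis complex is the universal cover of $\RZ_P$.

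\begin{thm}\label{thm:hyperbolic}
For each $N\geq 4$ there are a flag simple $4$-polytope $P$ and a manifold $M=M(P,\Lambda)$ such that:
\begin{itemize}
\item[(i)] $W_P$ is word hyperbolic, and $\RZ_P$ has an invariant locally $\mathrm{CAT}(-1)$ metric, which descends to $M$;
\item[(ii)] $\pi_1(M)$ has no free isometric action on a Hadamard manifold of dimension at most $N$;
\item[(iii)] $\RZ_P$ has no invariant Riemannian metric of nonpositive curvature.
\end{itemize}
\end{thm}

\begin{proof}
Take $G$ and $\lambda\colon W(G)\to A$ from Proposition~\ref{prop:noflats}. Let $P$ be dual to the sphere given by Proposition~\ref{prop:nosquare}. Then (i) follows from Theorem~\ref{thm:moussong}.

Suppose that $P$ has $l$ facets outside $G$. Define $\Lambda$ with values in $A\oplus(\Z_2)^l$ by using $\lambda$ on $G$ and a basis of $(\Z_2)^l$ on the other facets. At most two of the facets at any vertex belong to $G$, and they receive distinct nonzero elements of $A$. So the independence condition holds. By~\eqref{equ:pi1}, $\pi_1(M)$ contains $\ker\lambda$, and (ii) follows from Proposition~\ref{prop:noflats}. A metric as in (iii) would descend to $M$, contradicting (ii).
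\end{proof}

Every $2$-face of this polytope has at least five sides. So the necessary condition for negative curvature in~\cite[Theorem 1.2(iii)]{KMY} does not guarantee even an invariant metric of nonpositive curvature.

Unlike Proposition~\ref{prop:flats}, Proposition~\ref{prop:noflats} concerns one particular subgroup of finite index. Its proof uses linear relations among the colors, and these disappear on passing to $\RZ_P$. We have therefore not settled the first problem below. The second concerns the factor of two in Corollary~\ref{cor:small}.

\medskip
\noindent\textbf{Problem-1:} Is there a flag simple $4$-polytope $P$ with $W_P$ word hyperbolic and $h(P)>4$?

\medskip
\noindent\textbf{Problem-2:} What is the exact maximum of $h(P)$ over the flag simple $n$-polytopes that admit small covers?

\end{document}
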